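\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Hb}{\mathrm H_{\mathrm b}}
\newcommand{\one}{\mathbf 1}

\title{On the error exponent of variable-length codes over arbitrary finite-state Markov channels with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Como, Y\"uksel and Tatikonda extended Burnashev's reliability function $D(1-R/C)$ to finite-state Markov channels with feedback and causal state information at both ends. They assumed that every stationary input policy makes the state process irreducible. We determine the reliability function in the same model with no assumption on the channel. It is infinite up to an explicit rate, possibly zero. From there to capacity it is the upper envelope of finitely many straight lines, whose parameters are harmonic means of single-letter quantities. In the error-exponent regime we also determine the least expected time needed to send one of $M$ messages, up to a remainder $O(\log\log M)$. This order cannot be improved in general, but the remainder is $O(1)$ for a family of channels that includes all the ergodic ones.
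\end{abstract}

\section{Introduction}

With noiseless feedback, the two ends of a channel can agree on a transmission time that depends on the noise. Burnashev \cite{Bur} found the best error exponent that this allows on a discrete memoryless channel (DMC). At average rate $R$ it equals
\begin{equation}\label{eq:line}
D\left(1-\frac RC\right),
\end{equation}
where $C$ is the capacity and $D$ is the largest divergence between the output laws of two inputs. Como, Y\"uksel and Tatikonda \cite{CYT} proved the same formula, with suitable $C$ and $D$, for finite-state Markov channels (FSMCs) whose state is causally known at both ends. They allow the input to influence the state, but require the state process to be irreducible under every stationary policy.

This paper removes that requirement. A general FSMC can undergo irreversible changes, and the transmitter may be able to cause them, postpone them, or alter their odds. We show that the state space contains disjoint \emph{classes}, each with its own capacity $C_k$ and coefficient $D_k$, and that it is asymptotically optimal to steer the state to a class and send the whole message there. A steering rule $\sigma$ ends in class $k$ with some probability $p_\sigma(k)$. Wherever it is finite, the reliability function is
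\begin{equation}\label{eq:intro}
E(R)=\max_\sigma D_\sigma\left(1-\frac R{C_\sigma}\right),\qquad
\frac1{C_\sigma}=\sum_k\frac{p_\sigma(k)}{C_k},\qquad
\frac1{D_\sigma}=\sum_k\frac{p_\sigma(k)}{D_k},
\end{equation}
with the maximum taken over finitely many rules. This need not be a straight line. It can have any number of corners, and it can jump from $+\infty$ to a finite value below capacity. The jump is possible because a class that can be left has $D_k=\infty$: leaving it is a confirmation that the receiver cannot mistake.

We obtain \eqref{eq:intro} from non-asymptotic bounds on the expected transmission time, and these sharpen the theorem of \cite{CYT} under its own hypothesis as well. For the channels treated there, the least expected time for $M$ messages and error probability $\eps$ is
\[
\frac{\log M}{C}+\frac{\log(1/\eps)}{D}+O(1)
\]
throughout the range $M^{-B}\le\eps\le1/\log M$, for any fixed $B$.

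Later work on channels with memory has concentrated on hidden states. For unifilar channels with ergodic behaviour, Anastasopoulos and Wu \cite{AW1,AW2} proved a straight-line upper bound and conjectured a lower bound of the same form. Heidari, Anastasopoulos and Pradhan \cite{HAP} allow non-ergodic states and give a multi-letter upper bound, without a matching scheme. Zero-error variable-length coding for channels with states is studied in \cite{KWT}. Lower-order terms have been examined mainly for DMCs. Burnashev's converse loses a term of order $\log\log(M/\eps)$. Polyanskiy, Poor and Verd\'u \cite{PPV} and Yavas and Tan \cite{YT} considered fixed $\eps$. Yavas \cite{Yav} recently found the second-order term, with a remainder $o(\log(1/\eps))$ in the range above.

Several of our tools are borrowed. The classes are the maximal end components of Markov decision theory \cite{RV,dA}, and the use of that theory for the present problem is due to \cite{CYT}. Our converse follows the posterior entropy, as in \cite{Bur}, and the posterior error probability, as in Berlin, Nakibo\u{g}lu, Rimoldi and Telatar \cite{BNRT}. The idea that progress in confirmation must be paid for in unused capacity also appears in \cite{Yav}. Our scheme has the two phases of Yamamoto and Itoh \cite{YI}, implemented by threshold decoding \cite{PPV} and sequential tests, as in \cite{YT}. The main new step is to weight the posterior entropy by the value function of an optimal stopping problem. This handles all encoders at once, including those that split the message among classes or make the steering depend on the message.

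Section \ref{sec:main} states the results. Section \ref{sec:conv} proves a lower bound on the transmission time for any admissible weight, and Section \ref{sec:mdp} chooses the weight and completes the converse. Section \ref{sec:scheme} gives the coding scheme, Section \ref{sec:ex} gives examples, and Section \ref{sec:concl} concludes. The lemmas of Sections \ref{sec:conv} and \ref{sec:mdp} are proved in the appendices.

\section{Statement of the problem and main results}\label{sec:main}

\subsection{Markov channels and their classes}

An FSMC has finite input, output and state sets $\mc X,\mc Y,\mc S$ and an initial state law $\mu$. For each pair $(s,x)$ it has a law $P_{s,x}$ on $\mc S\times\mc Y$, which governs the next state and the output. Nothing else is assumed. For a law $u$ on $\mc X$ we put $P_{s,u}=\sum_xu(x)P_{s,x}$. For a function $h$ of the state, $P_{s,u}h$ is the expected value of $h$ at the next state. Logarithms are natural, $\KL$ is the Kullback--Leibler divergence, $\Hb$ is the binary entropy, and $\|\cdot\|$ is the maximum norm. The letter $K$ denotes a finite constant that depends only on the channel and may change from line to line.

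\begin{definition}
A nonempty set $A\subseteq\mc S\times\mc X$, with projection $\mc S(A)$ on $\mc S$, is an \emph{end component} if
\begin{itemize}
\item from every pair in $A$ the next state lies in $\mc S(A)$ with probability one;
\item the transitions that have positive probability under some pair in $A$ form a strongly connected graph on $\mc S(A)$.
\end{itemize}
The maximal end components $A_k$ are called \emph{classes}, and $\mc S_k=\mc S(A_k)$. A pair $(s,x)$ is \emph{internal} if it belongs to a class. Class $k$ is \emph{closed} if $A_k=\mc S_k\times\mc X$, and \emph{open} otherwise.
\end{definition}

The union of two end components with a common state is an end component, so the sets $\mc S_k$ are disjoint. They need not cover $\mc S$. By maximality, a non-internal input at a state of $\mc S_k$ leads out of $\mc S_k$ with positive probability.

\subsection{Capacity and Burnashev coefficient of a class}

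Define
\[
c(s,u)=\sum_xu(x)\KL(P_{s,x}\|P_{s,u}),\qquad
d(s,x)=\max_{x'\in\mc X}\KL(P_{s,x}\|P_{s,x'}).
\]
A law $\eta$ on $\mc S\times\mc X$ is \emph{stationary} if $\sum_{s,x}\eta(s,x)(P_{s,x}h-h(s))=0$ for every $h$. Let $\mc M_k$ be the polytope of stationary laws supported on $A_k$. With the convention $0\cdot\infty=0$, set
\begin{equation}\label{eq:CkDk}
C_k=\max_{\eta\in\mc M_k}\sum_s\eta(s)\,c\big(s,\eta(\cdot|s)\big),\qquad
D_k=\begin{cases}\displaystyle\max_{\eta\in\mc M_k}\sum_{s,x}\eta(s,x)\,d(s,x)&\text{if $k$ is closed,}\\[8pt]
+\infty&\text{if $k$ is open.}\end{cases}
\end{equation}
A class is \emph{useful} if $C_k>0$. Convexity of divergence gives $c(s,u)\le\sum_xu(x)(1-u(x))d(s,x)$, and hence
\begin{equation}\label{eq:CD}
C_k<D_k\quad\text{for every useful class.}
\end{equation}

A useful class with $D_k<\infty$ is a \emph{Burnashev class}. Such a class is closed. Uniform inputs give a stationary law of full support on it, so $d$ is finite on it. Therefore there is $\lambda\in(0,1)$ with
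\begin{equation}\label{eq:lambda}
P_{s,x}\ge\lambda P_{s,x'}\qquad(s\in\mc S_k,\ x,x'\in\mc X).
\end{equation}
In particular, every stationary policy is irreducible on a Burnashev class.

\subsection{Routes}

\begin{definition}
A \emph{route} is a pair $\sigma=(f,G)$, where $f:\mc S\to\mc X$ and $G$ is a set of states of useful classes, such that the chain started from $\mu$ and driven by the inputs $f(s)$ reaches $G$ almost surely. Time zero counts as a visit. We write $p_\sigma(k)$ for the probability that the first visit to $G$ is in $\mc S_k$.
\end{definition}

There are finitely many routes. Define $C_\sigma$ and $D_\sigma$ as in \eqref{eq:intro}, with sums over useful classes and $1/\infty=0$. Let
\[
C=\max_\sigma C_\sigma,\qquad C_0=\max\{C_\sigma:D_\sigma=\infty\},\qquad
V(m,r)=\min_\sigma\left\{\frac m{C_\sigma}+\frac r{D_\sigma}\right\}.
\]
An empty maximum is $0$ and an empty minimum is $+\infty$.

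\subsection{Coding schemes and main results}

The message $W$ is uniform on a set of $M$ elements and is independent of $S_0\sim\mu$. At time $t\ge1$ the encoder sends $X_t=\phi_t(W,S_0,Z_1,\dots,Z_{t-1})$. Given $W$ and the past, $Z_t=(S_t,Y_t)$ has law $P_{S_{t-1},X_t}$. Let $\mc G_t$ be the $\sigma$-field generated by $S_0,Z_1,\dots,Z_t$. A \emph{scheme} consists of an encoder $(\phi_t)_{t\ge1}$, a stopping time $T$ of $(\mc G_t)$ with finite mean, and a $\mc G_T$-measurable estimate $\hat W$. Its error probability is $p_e=\P(\hat W\ne W)$. In \cite{CYT} the decoder sees the new state one step later, which changes $T$ by at most one.

A sequence of schemes \emph{has rate $R>0$} if
\[
M_n\to\infty,\qquad p_{e,n}\to0,\qquad\liminf_n\frac{\log M_n}{\E T_n}\ge R.
\]
The first condition is needed because a transient state may carry a few bits without noise.

\begin{theorem}\label{thm:main}
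For every FSMC the following statements hold.
\begin{enumerate}
\item No sequence of schemes has rate $R>C$.
\item If $0<R\le C_0$, some sequence of rate $R$ has $p_{e,n}=0$ for all $n$.
\item If $C_0<R\le C$, every sequence of rate $R$ satisfies
\begin{equation}\label{eq:main}
\limsup_n\frac{-\log p_{e,n}}{\E T_n}\le E(R):=\max_{\sigma:\,D_\sigma<\infty}D_\sigma\left(1-\frac R{C_\sigma}\right),
\end{equation}
and for some sequence of rate $R$ the ratio converges to $E(R)$.
\end{enumerate}
\end{theorem}

Under the hypothesis of \cite{CYT}, the whole of $\mc S\times\mc X$ is a single closed class. Then \eqref{eq:CkDk} gives the capacity and the coefficient of that paper, and Theorem \ref{thm:main} reduces to its main theorem.

Let $\ell(M,\eps)$ be the infimum of $\E T$ over schemes with $M$ messages and $p_e\le\eps$. From now on we write
\[
m=\log M,\qquad r=\log(1/\eps).
\]

\begin{theorem}\label{thm:finite}
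Consider any FSMC with $C>0$, and let $\mc I\subset[0,\infty)$ be a compact interval.
\begin{enumerate}
\item For all $M\ge2$ and $\eps\in(0,1)$, we have $\ell(M,\eps)\le V(m,r)+K$.
\item There is a constant $K_{\mc I}$ such that, whenever $M\ge3$, $\eps\le1/m$ and $r/m\in\mc I$,
\[
\ell(M,\eps)\ge V(m,r)-K_{\mc I}\log m.
\]
\item Suppose that, for each $\beta\in\mc I$, every route attaining $V(1,\beta)$ has $p_\sigma(k)=0$ for all open $k$. Then Part 2 holds without the factor $\log m$.
\end{enumerate}
\end{theorem}

Part 3 applies to every channel without open classes. These include the channels of \cite{CYT}, all channels in which each state can be reached from each other state, and all channels without intersymbol interference. Section \ref{sec:ex} shows that the factor $\log m$ is needed in general.

\section{An upper bound on the error exponent}\label{sec:conv}

We bound the exponent from above by bounding $\E T$ from below. The transmission is divided at the first entrance of the state into a Burnashev class, and the two parts are estimated separately. We need two standard facts from Markov decision theory. The first is the optimality equation for communicating systems, which goes back to Bather \cite{Bat}.

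\begin{lemma}\label{lem:acoe}
For each class $k$ there is $h_k:\mc S_k\to\R$ such that
\begin{equation}\label{eq:hC}
\max_u\{c(s,u)+P_{s,u}h_k\}=C_k+h_k(s),\qquad s\in\mc S_k,
\end{equation}
where $u$ ranges over the laws on the internal inputs at $s$. For each Burnashev class there is also $h'_k:\mc S_k\to\R$ such that
\begin{equation}\label{eq:hD}
\max_x\{d(s,x)+P_{s,x}h'_k\}=D_k+h'_k(s),\qquad s\in\mc S_k.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:exits}
Under any encoder, the expected number of times $t\ge1$ at which $(S_{t-1},X_t)$ is not internal is at most $K$.
\end{lemma}

Let $\rho_t(w)=\P(W=w|\mc G_t)$, let $H_t$ be the entropy of $\rho_t$, and let $\delta_t=1-\max_w\rho_t(w)$. The process $\delta_t$ is a minimum of martingales, hence a supermartingale. Optimality of maximum a posteriori decoding and Fano's inequality give
\begin{equation}\label{eq:fano}
\E\delta_T\le p_e,\qquad H_t\le\log2+m\delta_t.
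\end{equation}

\subsection{A bound up to the first Burnashev class}

Fix $\beta\ge0$ and $\gamma\in(0,1]$. For each useful class put
\begin{equation}\label{eq:g}
g_k=\frac{1-\gamma}{C_k}\quad\text{if $k$ is open},\qquad
g_k=\frac1{C_k}+\frac\beta{D_k}\quad\text{if $k$ is closed}.
\end{equation}
Let $L\ge1$ be larger than all the $g_k$.

\begin{definition}
A \emph{price function} is a map $v:\mc S\to[0,L]$ such that
\begin{equation}\label{eq:price}
v(s)\le P_{s,x}v\ \text{ for all }(s,x),\qquad v\le g_k\ \text{ on $\mc S_k$ for all useful }k.
\end{equation}
\end{definition}

One can think of $v(s)$ as the time needed, from state $s$, to remove one nat of uncertainty. A price function takes a constant value $v_k$ on each $\mc S_k$. Indeed, if $s$ maximizes $v$ over $\mc S_k$, then so does every successor of $s$ under an internal input.

Let $\tau$ be the smaller of $T$ and the first time $t\ge0$ at which $S_t$ lies in a Burnashev class.

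\begin{lemma}\label{lem:first}
For every scheme and every price function,
\[
\E\tau\ge m\sum_s\mu(s)v(s)-\E[H_\tau v(S_\tau)]-KL\big(1+\log(L/\gamma)\big).
\]
\end{lemma}

The last term accounts for information carried by the times at which non-internal inputs are used.

\subsection{A bound inside a Burnashev class}

The posterior at time $\tau$ can be arbitrary, so the next bound has to be uniform in the law of the message.

\begin{lemma}\label{lem:second}
Let $S_0$ be a fixed state of a Burnashev class $k$, and let $W$ have any law on a finite set with $\delta_0>0$. For every encoder and every stopping time $T$ with finite mean,
\[
\E T\ge\frac{H_0-\E H_T}{C_k}+\frac1{D_k}\log\frac{\delta_0}{\E\delta_T}-K.
\]
\end{lemma}

\subsection{The bound for general Markov channels}

\begin{theorem}\label{thm:conv}
Consider a scheme with $M\ge2$ messages and $p_e\le\eps$, where $\eps\in(0,1)$. Put $\beta=r/m$. For every $\gamma$ and $L$ as above and every price function $v$,
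\begin{equation}\label{eq:conv}
\E T\ge m\sum_s\mu(s)v(s)-L\eps m-KL\big(1+\log(L/\gamma)\big)-K\beta.
\end{equation}
\end{theorem}

\begin{proof}
Let $\eps_\tau=\E[\delta_T|\mc G_\tau]$. Then $\eps_\tau\le\delta_\tau$ and $\E\eps_\tau\le\eps$. We claim that
\begin{equation}\label{eq:claim}
\E[T-\tau|\mc G_\tau]\ge H_\tau v(S_\tau)-L\,\E[H_T|\mc G_\tau]-K\left(1+\beta+\frac{\eps_\tau}{\eps}\right).
\end{equation}
If $S_\tau$ is not in a Burnashev class, then $\tau=T$ and the claim follows from $v\le L$. If $\delta_\tau=0$, then $H_\tau=0$ and the claim is clear.

Suppose then that $S_\tau$ lies in a Burnashev class $k$ and that $\delta_\tau>0$. For $0<\delta\le1$ we have
\[
\max\{0,\,r+\log\delta\}\ge r\delta-1.
\]
For $\delta\le e^{-r}$ this holds because $re^{-r}\le1$. On $[e^{-r},1]$ it follows by concavity from the two endpoints. The quantity $\log(\delta_\tau/\eps_\tau)$ is nonnegative, and it is at least $r+\log\delta_\tau-\eps_\tau/\eps$. Using \eqref{eq:fano} in the second step, we get
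\[
\log\frac{\delta_\tau}{\eps_\tau}\ge r\delta_\tau-1-\frac{\eps_\tau}\eps
\ge\beta(H_\tau-\log2)-1-\frac{\eps_\tau}\eps.
\]
Apply Lemma \ref{lem:second} conditionally on the history up to $\tau$, with message law $\rho_\tau$. It gives
\[
\E[T-\tau|\mc G_\tau]\ge g_kH_\tau-\frac{\E[H_T|\mc G_\tau]}{C_k}-K\left(1+\beta+\frac{\eps_\tau}\eps\right).
\]
Since $g_k\ge v(S_\tau)$ and $1/C_k\le L$, this proves \eqref{eq:claim}.

Take expectations in \eqref{eq:claim} and add Lemma \ref{lem:first}. The terms $\E[H_\tau v(S_\tau)]$ cancel, and $\E H_T\le\log2+\eps m$ by \eqref{eq:fano}.
\end{proof}

\section{A Markov decision problem with optional stopping}\label{sec:mdp}

\subsection{The best price function}

Consider a controller who chooses the inputs and may stop in a useful class $k$ at cost $g_k$. Never stopping costs $L$. The value of this problem is the price function that we need.

\begin{lemma}\label{lem:stop}
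There is $\kappa\in(0,1]$, depending only on the channel, with the following property. For any $L>0$ and any numbers $g_k\in[0,L)$ indexed by the useful classes, some $v:\mc S\to[0,L]$ satisfies \eqref{eq:price} and
\[
\sum_s\mu(s)v(s)\ge\min\Big\{\kappa L,\ \min_\sigma\sum_kp_\sigma(k)g_k\Big\}.
\]
\end{lemma}

Conversely, optional stopping along a route $\sigma$ shows that every real function satisfying \eqref{eq:price} has $\sum_s\mu(s)v(s)\le\sum_kp_\sigma(k)g_k$. Thus, when $C>0$, the routes need not be listed. The function $V$ is the value of a linear program with $|\mc S|$ variables:
\[
V(m,r)=\max\Big\{\sum_s\mu(s)v(s):\ v(s)\le P_{s,x}v\ \ \forall (s,x),\quad v\le\frac m{C_k}+\frac r{D_k}\text{ on each useful }\mc S_k\Big\}.
\]

\subsection{Proof of the converse statements}

With $g_k$ as in \eqref{eq:g} and $\beta=r/m$, let $V_\gamma(m,r)=m\min_\sigma\sum_kp_\sigma(k)g_k$. Then $V_\gamma(m,r)\ge V(m,r)-K\gamma m$. Theorem \ref{thm:conv} and Lemma \ref{lem:stop} give
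\begin{equation}\label{eq:master}
\E T\ge\min\{\kappa Lm,\,V_\gamma(m,r)\}-L\eps m-KL\big(1+\log(L/\gamma)\big)-K\beta.
\end{equation}

\begin{proof}[Proof of Parts 2 and 3 of Theorem \ref{thm:finite}]
Choose $L$, depending on $\mc I$, so that $\kappa L\ge1+1/C_k+\beta/D_k$ for all useful $k$ and all $\beta\in\mc I$. A route exists, so the minimum in \eqref{eq:master} equals $V_\gamma(m,r)$. Since $\eps m\le1$, the choice $\gamma=1/m$ proves Part 2.

Under the hypothesis of Part 3, every route that gives positive probability to an open class has $1/C_\sigma+\beta/D_\sigma>V(1,\beta)$ on $\mc I$. By compactness the gap is bounded away from zero. The cost of the other routes does not depend on $\gamma$. So for some fixed $\gamma>0$ we have $V_\gamma(m,r)=V(m,r)$ whenever $r/m\in\mc I$, and \eqref{eq:master} proves Part 3.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem \ref{thm:main} and of \eqref{eq:main}]
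Take a sequence of rate $R$, and write $m_n=\log M_n$ and $\ell_n=\E T_n$. Apply \eqref{eq:master} with $\eps=\max\{p_{e,n},1/m_n\}$, $\gamma=1/m_n$ and a large fixed $L$. Then $\eps\to0$ and $\beta\to0$, so
\[
\liminf_n\ \ell_n/m_n\ge\min\{\kappa L,1/C\}.
\]
This also holds when there is no route, with $1/C=\infty$. Letting $L\to\infty$ gives $\limsup_n m_n/\ell_n\le C$, which proves Part 1.

Now let $C_0<R\le C$, and suppose that $p_{e,n}\le\exp(-E'\ell_n)$ for infinitely many $n$, where $E'>0$. The ratio $m_n/\ell_n$ is eventually bounded away from $0$ and $\infty$. So Part 2 of Theorem \ref{thm:finite} applies with $r=E'\ell_n$, and along this subsequence
\[
\ell_n\ge V(m_n,E'\ell_n)-O(\log m_n).
\]
The function $V$ is homogeneous, continuous and nondecreasing in each argument. Dividing by $\ell_n$ gives $V(R,E')\le1$. Hence some route has $R/C_\sigma+E'/D_\sigma\le1$. Because $R>C_0$, this route has $D_\sigma<\infty$, and so $E'\le E(R)$.
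\end{proof}

\section{An asymptotically optimal scheme}\label{sec:scheme}

We first describe transmission inside a useful class $k$. The receiver proposes candidate messages one at a time. The transmitter knows each candidate through the feedback, and confirms or denies it.

\subsection{The confirmation test}

\begin{lemma}\label{lem:test}
There is $q>0$ such that the following holds for every $a>0$ and every starting state in $\mc S_k$. There are two input policies, \emph{confirm} and \emph{deny}, and a sequential test of duration $N\ge1$ that ends in acceptance or rejection, such that:
\begin{enumerate}
\item under deny, $\P(\mathrm{accept})\le e^{-a}$, and $\P(\mathrm{accept})=0$ if $D_k=\infty$;
\item under confirm, $\P(\mathrm{accept})\ge q$;
\item under either policy, $\E N\le K+\P(\mathrm{accept})\,a/D_k$, and after a rejection the state is in $\mc S_k$.
\end{enumerate}
\end{lemma}

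\begin{proof}
Suppose that $D_k=\infty$. Then there are $s^*\in\mc S_k$, an internal input $x_1$ at $s^*$, and an input $x_0$ such that $P_{s^*,x_0}$ has positive mass outside the support of $P_{s^*,x_1}$. For a closed class this follows from \eqref{eq:CkDk}. For an open class, take $(s^*,x_0)$ non-internal. Both policies first drive the state to $s^*$, always choosing an internal input that can reduce the graph distance to $s^*$. This takes mean time at most $K$. Then confirm sends $x_0$ and deny sends $x_1$. The test accepts exactly when the observation is outside the support of $P_{s^*,x_1}$. The three properties follow.

Suppose that $D_k<\infty$. Let $f_0(s)$ attain the maximum in \eqref{eq:hD}, and let $f_1(s)$ attain the maximum that defines $d(s,f_0(s))$. Confirm uses $f_0$ and deny uses $f_1$. Let $\Lambda_t$ be the log-likelihood ratio of confirm against deny after $t$ steps. Its increments are bounded by \eqref{eq:lambda}. Accept as soon as $\Lambda_t\ge a$, and reject as soon as $\Lambda_t\le-1$. The state stays in $\mc S_k$ because the class is closed.

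Under confirm, $\Lambda_t-tD_k+h'_k(S_t)$ is a martingale. Optional stopping first gives $\E N<\infty$, and then
\[
D_k\E N\le\E\Lambda_N+K\le a\,\P(\mathrm{accept})+K.
\]
Also $e^{-\Lambda_t}$ is a martingale, so rejection has probability at most $1/e$.

Under deny, $e^{\Lambda_t}$ is a martingale, which gives Property 1. The state chain under $f_1$ is irreducible on $\mc S_k$. Let $D'$ be the mean of $\KL(P_{s,f_1(s)}\|P_{s,f_0(s)})$ under its invariant law. Since $D_k>0$, these two laws differ for some $s$, so $D'>0$. The Poisson equation of this chain provides $h''$ such that $\Lambda_t+tD'+h''(S_t)$ is a martingale. As $\Lambda_t\ge-K$ for $t\le N$, we get $\E N\le K$.
\end{proof}

\subsection{Transmission inside a class}

\begin{proposition}\label{prop:class}
Let the initial state lie in a useful class $k$. For all $M\ge2$ and $\eps\in(0,1)$ there is a scheme with
\[
p_e\le\eps,\qquad\E T\le\frac m{C_k}+\frac r{D_k}+K.
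\]
If $D_k=\infty$, the scheme has $p_e=0$.
\end{proposition}

\begin{proof}
Let $\pi(s)$ attain the maximum in \eqref{eq:hC}. Draw a codebook of independent letters $\chi_{w,t}(s)\sim\pi(s)$, one for each message $w$, time $t$ and state $s\in\mc S_k$. For each $w$, both ends keep a score $\iota(w)$ and the number $n(w)$ of times that $w$ has been tested. All of these start at zero. The following rule is repeated until a test accepts.
\begin{itemize}
\item If $\iota(w)<m+n(w)$ for all $w$, make a \emph{communication step}. At time $t$, in state $s$, the encoder sends $\chi_{W,t}(s)$, and each score $\iota(w)$ is increased by
\[
\log\frac{P_{s,\chi_{w,t}(s)}(Z_t)}{P_{s,\pi(s)}(Z_t)}\in[-\infty,\infty).
\]
\item Otherwise, take the first $w$ with $\iota(w)\ge m+n(w)$, increase $n(w)$ by one, and run the test of Lemma \ref{lem:test}. The encoder confirms if $w=W$ and denies otherwise. The $j$th test of the transmission uses $a=r+j$. If it accepts, the decoder stops and outputs $w$. Scores do not change during a test.
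\end{itemize}
The state remains in $\mc S_k$ until a test accepts. For every fixed codebook, the error probability is at most $\sum_{j\ge1}e^{-r-j}\le\eps$, and it is zero if $D_k=\infty$. It is therefore enough to bound $\E T$ on average over the codebook.

\emph{Number of tests.} Condition on $W$, and reveal the letters with time index $t$ at time $t$. For $w\ne W$, the new letter of $w$ is independent of $Z_t$ given the past, so $e^{\iota(w)}$ is a nonnegative martingale with mean one. By the maximal inequality, $w$ is tested more than $j$ times with probability at most $e^{-m-j}$. Summing over $j\ge0$ and $w\ne W$ shows that wrong messages are tested at most twice in total on average. Each test of $W$ ends the transmission with conditional probability at least $q$. Thus the total number $J$ of tests has $\E J\le2+1/q$.

\emph{Time spent on tests.} Only the last test can accept. By Property 3, the expected total duration of the tests is at most
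\[
K\,\E J+\frac1{D_k}\sum_{j\ge1}(r+j)\,\P(\text{test $j$ is run and accepts})
\le K\,\E J+\frac{r+\E J}{D_k}\le\frac r{D_k}+K.
\]

\emph{Time spent on communication.} By \eqref{eq:hC}, in each communication step the quantity $\iota(W)+h_k(S_t)$ has an increment of conditional mean $C_k$. These steps form at most $J+1$ runs, and the increments of $h_k$ telescope over each run. The increments of $\iota(W)$ are bounded, and a step is made only when $\iota(W)<m+n(W)$. Hence $\iota(W)\le m+J+K$ at all times. If $N_t$ is the number of communication steps up to time $t$, it follows that
\[
C_k\E N_t\le m+\E J+K+2\|h_k\|(\E J+1)\le m+K.
\]
Let $t\to\infty$ and add the two durations.
\end{proof}

\begin{proof}[Proof of the remaining parts of Theorems \ref{thm:main} and \ref{thm:finite}]
Given a route $\sigma=(f,G)$, apply $f$ until the state is in $G$. This takes a mean time at most $K$ and does not involve the message. Then use Proposition \ref{prop:class} from the state reached. The resulting scheme has
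\[
p_e\le\eps,\qquad\E T\le\frac m{C_\sigma}+\frac r{D_\sigma}+K,
\]
and it has $p_e=0$ if $D_\sigma=\infty$. This proves Part 1 of Theorem \ref{thm:finite} and Part 2 of Theorem \ref{thm:main}.

For $C_0<R\le C$ we have $E(R)\ge0$. Take a route attaining $E(R)$, and put $M_n=\lceil e^{nR}\rceil$ and $r=nE(R)+\sqrt n$. Then $\E T_n\le n+O(\sqrt n)$. The sequence has rate $R$ and exponent at least $E(R)$. By \eqref{eq:main}, its exponent converges to $E(R)$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A jump below capacity}

Let $\mc S=\{a,b\}$, $\mc X=\{0,1,*\}$ and $\mc Y=\{0,1\}$, and start in state $a$. In state $s$, the inputs $0$ and $1$ pass through a binary symmetric channel with crossover probability $p_s$ and leave the state unchanged. Assume $0<p_b<p_a<1/2$. The input $*$ has the same output law as $0$ and makes the next state $b$.

State $a$ carries an open class and state $b$ a Burnashev class. Theorem \ref{thm:main} gives $C_0=\log2-\Hb(p_a)$ and $C=\log2-\Hb(p_b)$. Zero error is possible up to rate $C_0$, while
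\[
E(R)=(1-2p_b)\log\frac{1-p_b}{p_b}\cdot\left(1-\frac RC\right),\qquad C_0<R\le C.
\]
In particular, at rates just above $C_0$ nothing is gained in the exponent by sending almost all of the message without error in state $a$.

\subsection{All possible reliability functions}

By \eqref{eq:CD}, every route has $C_\sigma<D_\sigma$. There is no other constraint.

\begin{proposition}
Every nonempty finite set of pairs $(C',D')$ with $0<C'<D'\le\infty$ is the set of pairs $(C_\sigma,D_\sigma)$ of some FSMC.
\end{proposition}

\begin{proof}
Let the first input choose one of several absorbing states, each carrying a DMC. Input alphabets can be made equal by duplicating letters. It is then enough to realize one pair by a DMC.

The $n$-ary symmetric channel with $n\ge3$ and total error probability $p\in(0,1/2]$ has capacity and coefficient
\[
\log n-\Hb(p)-p\log(n-1)\qquad\text{and}\qquad\Big(1-\frac{np}{n-1}\Big)\log\frac{(n-1)(1-p)}p.
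\]
The capacity is at least $\frac12\log n-\log2$. The ratio of coefficient to capacity is continuous in $p$ and tends to $\infty$ as $p\to0$. At $p=1/2$ it tends to $1$ as $n\to\infty$. So we can obtain the ratio $D'/C'$ with capacity at least $C'$, taking $p=0$ if $D'=\infty$. Erasing the output independently with a suitable probability scales both parameters by the required factor.
\end{proof}

\subsection{The logarithmic remainder is needed}

Let $\mc S=\{0,\dots,j\}$, $\mc X=\{0,1,*\}$ and $\mc Y=\{0,1\}$, and start in state $0$. The inputs $0$ and $1$ are received without noise and leave the state unchanged. The input $*$ is received as $0$ and moves state $i$ to $\min\{i+1,j\}$. Each state carries a class with capacity $\log2$ and infinite coefficient, so $V(m,r)=\log_2M$.

The receiver sees the state, so it can distinguish all $\binom nj2^{n-j}$ input words of length $n$ with exactly $j$ stars. Therefore, for every $\eps$,
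\[
\ell(M,\eps)\le V(m,r)-j\log_2m+O(1).
\]
The same effect occurs with a finite reliability function. Start in state $0$ with probability $1/2$, and otherwise in an extra absorbing state that carries a binary symmetric channel with crossover probability $1/4$. Then $C_0=0$, and Proposition \ref{prop:class} gives $\ell(M,\eps)\le V(m,r)-\frac j2\log_2m+O(1)$.

\section{Conclusions}\label{sec:concl}

We have determined the variable-length reliability function, at every positive rate, of every finite-state Markov channel with feedback and causal state information at both ends. The single line \eqref{eq:line} is replaced by the upper envelope of one line per route. The least expected transmission time is determined up to a remainder of optimal order $\log\log M$, and up to a constant when optimal routes end in closed classes.

When an optimal route can end in an open class, we have not determined the coefficient of $\log\log M$. The time of leaving such a class carries information, much as the termination symbol of \cite{PPV} does. Our arguments also rely on the receiver knowing which class the state is in, so they do not cover hidden states.

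\appendix

\section{Proofs for Section \ref{sec:conv}}

\begin{proof}[Proof of Lemma \ref{lem:acoe}]
Let $g(s,u)\ge0$ be continuous in $u$, where $s\in\mc S_k$ and $u$ is a law on the internal inputs at $s$. For $\alpha\in(0,1)$, the contraction principle gives a solution of
\[
J_\alpha(s)=\max_u\{g(s,u)+\alpha P_{s,u}J_\alpha\},\qquad0\le J_\alpha\le\frac{\|g\|}{1-\alpha}.
\]
Under uniform internal inputs, any $s'\in\mc S_k$ is reached from any $s\in\mc S_k$ in a time $N$ with $\E N\le K$. Since $\alpha^N\ge1-(1-\alpha)N$,
\[
J_\alpha(s)\ge\E[\alpha^N]J_\alpha(s')\ge J_\alpha(s')-K\|g\|.
\]
Fix $s_1\in\mc S_k$. Along some sequence $\alpha\to1$, the functions $J_\alpha-J_\alpha(s_1)$ converge to some $h$, and $(1-\alpha)J_\alpha(s_1)$ converges to some $\bar g$. In the limit,
\[
\max_u\{g(s,u)+P_{s,u}h\}=\bar g+h(s).
\]
Averaging against $\eta\in\mc M_k$ gives $\sum_s\eta(s)g(s,\eta(\cdot|s))\le\bar g$, with equality for a stationary law of a maximizing policy. Take $g=c$ for \eqref{eq:hC}, and $g(s,u)=\sum_xu(x)d(s,x)$ for \eqref{eq:hD}.
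\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exits}]
Let $\eta$ be any stationary law on $\mc S\times\mc X$. Its state marginal is invariant under the policy $\eta(\cdot|s)$, so its support is a union of recurrent sets of that policy. The pairs of positive mass over one such set form an end component. Hence $\eta$ is supported on internal pairs.

The linear program that maximizes the non-internal mass over stationary laws therefore has value zero. By duality there is $\psi:\mc S\to\R$ with
\[
\one\{(s,x)\text{ is not internal}\}\le\psi(s)-P_{s,x}\psi\qquad\text{for all }(s,x).
\]
Evaluate this at $(S_{t-1},X_t)$, take expectations and sum over $t$. Every partial sum is at most $2\|\psi\|$.
\end{proof}

In the next two proofs, when a time $t$ and a history up to time $t-1$ are fixed, we write $s=S_{t-1}$. We let $x(w)$ be the input that message $w$ would send, and $u$ the conditional law of $X_t$. Bayes' rule reads
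\begin{equation}\label{eq:bayes}
\rho_t(w)=\rho_{t-1}(w)\,\frac{P_{s,x(w)}(Z_t)}{P_{s,u}(Z_t)}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:first}]
Fix a history up to time $t-1$ on which $t\le\tau$. Then $s$ is not in a Burnashev class. For $z=(s',y)$ write $v(z)=v(s')$, and let $u_z$ be the conditional law of $X_t$ given $Z_t=z$. By \eqref{eq:bayes} and \eqref{eq:price},
\begin{equation}\label{eq:step}
\E[H_tv(S_t)|\mc G_{t-1}]
=\sum_w\rho_{t-1}(w)\log\frac1{\rho_{t-1}(w)}\,P_{s,x(w)}v-\Gamma
\ \ge\ H_{t-1}v(s)-\Gamma,
\end{equation}
where
\[
\Gamma=\sum_zv(z)\sum_xu(x)P_{s,x}(z)\log\frac{P_{s,x}(z)}{P_{s,u}(z)}
=\sum_zP_{s,u}(z)\,v(z)\,\KL(u_z\|u).
\]
Let $B$ be the indicator that $(s,X_t)$ is not internal, and let $\xi=\P(B=1|\mc G_{t-1})$. Define $\varphi=v_kh_k$ on each $\mc S_k$ and $\varphi=0$ elsewhere, so that $\|\varphi\|\le KL$. We claim that
\begin{equation}\label{eq:Gamma}
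\Gamma\le1+\varphi(s)-P_{s,u}\varphi+L\xi\big(K+\log(L/\gamma)\big).
\end{equation}
If $s$ is in no class, then $\xi=1$ and $\Gamma\le L\log|\mc X|$, so the claim holds.

Suppose that $s\in\mc S_k$. Let $u^b$ be the conditional law of $X_t$ given $B=b$. Terms with $\P(B=b|\mc G_{t-1})=0$ are omitted below. The chain rule splits $\KL(u_z\|u)$ into three nonnegative terms: one for $B$, one for $X_t$ given $B=0$, and one for $X_t$ given $B=1$. On $\{B=0\}$ the next state is in $\mc S_k$, where $v=v_k$. Bounding $v$ by $L$ in the other two terms gives
\begin{equation}\label{eq:split}
\Gamma\le L\Hb(\xi)+(1-\xi)v_k\,c(s,u^0)+L\xi\log|\mc X|.
\end{equation}
By \eqref{eq:hC} and the identity $u=(1-\xi)u^0+\xi u^1$,
\[
(1-\xi)v_k\,c(s,u^0)\le(1-\xi)\big(v_kC_k+\varphi(s)-P_{s,u^0}\varphi\big)
\le v_kC_k+\varphi(s)-P_{s,u}\varphi+2\xi\|\varphi\|.
\]
If $k$ is closed, then $\xi=0$. Also $C_k=0$ or $D_k=\infty$, so $v_kC_k\le1$, and \eqref{eq:Gamma} follows. If $k$ is open, then $v_kC_k\le1-\gamma$. For every real $n\ge1$, the inequality $\log y\le y-1$ gives
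\[
\Hb(\xi)\le\xi\log(1/\xi)+\xi\le\xi\log n+1/n.
\]
With $n=L/\gamma$ we obtain $L\Hb(\xi)\le\gamma+L\xi\log(L/\gamma)$, and \eqref{eq:Gamma} again follows from \eqref{eq:split}.

Insert \eqref{eq:Gamma} into \eqref{eq:step}, sum over $t\le\tau$ and take expectations. This is legitimate because the terms are bounded and $\E\tau<\infty$. The terms in $\varphi$ contribute at most $2\|\varphi\|$. The expected sum of the $\xi$'s is at most $K$ by Lemma \ref{lem:exits}. Finally, $H_0=m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
\emph{One-step estimates.} By \eqref{eq:lambda} and \eqref{eq:bayes}, one step multiplies each posterior probability by a factor in $[\lambda,1/\lambda]$. Hence
\begin{equation}\label{eq:ratio}
\lambda\delta_{t-1}\le\delta_t\le\delta_{t-1}/\lambda.
\end{equation}
Let $I_t=\E[H_{t-1}-H_t|\mc G_{t-1}]=c(s,u)$, and let $\hat w$ maximize $\rho_{t-1}$. We have
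\begin{align}
I_t&\le C_k+h_k(s)-P_{s,u}h_k,\label{eq:I1}\\
I_t&\le\sum_w\rho_{t-1}(w)\KL(P_{s,x(w)}\|P_{s,x(\hat w)})\le\delta_{t-1}\log(1/\lambda).\label{eq:I2}
\end{align}
The first bound is \eqref{eq:hC}. The second holds because $P_{s,u}$ minimizes the average divergence over all reference laws.

Suppose that $\delta_{t-1}\le\lambda/2$. Then $1-\rho_t(\hat w)\le1/2$, so $\hat w$ also maximizes $\rho_t$. If $u'$ is the conditional law of $X_t$ given $W\ne\hat w$, it follows that $\delta_t=\delta_{t-1}P_{s,u'}(Z_t)/P_{s,u}(Z_t)$. Joint convexity of divergence and \eqref{eq:hD} give
\begin{equation}\label{eq:I3}
\E[\log\delta_{t-1}-\log\delta_t|\mc G_{t-1}]=\KL(P_{s,u}\|P_{s,u'})
\le\sum_xu(x)d(s,x)\le D_k+h'_k(s)-P_{s,u}h'_k.
\end{equation}

\emph{Low and high steps.} For a level $\theta\in(0,\lambda/2]$, define
\[
a_1=\inf\{t\ge0:\delta_t\le\theta/2\},\quad b_j=\inf\{t>a_j:\delta_t>\theta\},\quad a_{j+1}=\inf\{t>b_j:\delta_t\le\theta/2\}.
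\]
Call step $t$ \emph{low} if $a_j<t\le b_j$ for some $j$, and \emph{high} otherwise. The type of step $t$ is $\mc G_{t-1}$-measurable. A low step has $\delta_{t-1}\le\theta$, and a high step has $\delta_{t-1}>\theta/2$.

By the maximal inequality for the supermartingale $\delta_t$, we have $\P(b_j<\infty|\mc G_{a_j})\le1/2$ on $\{a_j<\infty\}$. So the number $\nu$ of finite $a_j$ has $\E\nu\le2$. The steps $1,\dots,T$ form at most $\nu$ runs of low steps and $\nu+1$ runs of high steps. Telescoping over the runs shows that, for any function $h$ and either type,
\begin{equation}\label{eq:tele}
\E\sum_{t\le T\text{ of that type}}\big(h(S_{t-1})-\E[h(S_t)|\mc G_{t-1}]\big)\le6\|h\|.
\end{equation}

\emph{The entropy.} Put
\[
\theta_0=\min\Big\{\frac\lambda2,\frac{C_k}{\log(1/\lambda)}\Big\},\qquad\theta_1=\frac{\theta_0}2,\qquad\omega(\delta)=\min\Big\{1,\frac\delta{\theta_1}\Big\},
\]
and classify the steps at level $\theta_0$. On a low step, \eqref{eq:I2} gives $I_t\le C_k\delta_{t-1}/\theta_0\le C_k\omega(\delta_{t-1})$. On a high step $\omega(\delta_{t-1})=1$, and we use \eqref{eq:I1} and \eqref{eq:tele}. Thus
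\begin{equation}\label{eq:A}
H_0-\E H_T\le C_k\,\E\sum_{t\le T}\omega(\delta_{t-1})+K.
\end{equation}

\emph{The error probability.} Now classify the steps at a level $\theta\in(0,\theta_1)$, and put $F_t=\log\min\{\delta_t,\theta\}$. By \eqref{eq:ratio}, a run of high steps ends with $\delta\ge\lambda\theta/2$. So $F$ falls by at most $\log(2/\lambda)$ over such a run. A run of low steps starts with $F=\log\delta$ and ends with $\delta\le\theta/\lambda$. So the fall of $F$ over it exceeds the fall of $\log\delta$ by at most $\log(1/\lambda)$. The increments of $\log\delta_t$ are bounded, so we may sum \eqref{eq:I3} over the low steps. With \eqref{eq:tele} and $\E\nu\le2$, this gives
\[
F_0-\E F_T\le D_k\,\E\sum_{t\le T}\one\{\delta_{t-1}\le\theta\}+K,
\]
where $K$ does not depend on $\theta$. Moreover $F_0\ge\log\delta_0+\log\theta$, and $\E F_T\le\log\E\delta_T$ by Jensen's inequality.

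Average over $\theta$ uniform in $(0,\theta_1)$. The indicator averages to $1-\omega(\delta_{t-1})$, and $\log\theta$ averages to $\log\theta_1-1$. Therefore
\begin{equation}\label{eq:B}
\log\frac{\delta_0}{\E\delta_T}\le D_k\,\E\sum_{t\le T}\big(1-\omega(\delta_{t-1})\big)+K.
\end{equation}
Divide \eqref{eq:A} by $C_k$ and \eqref{eq:B} by $D_k$, and add.
\end{proof}

\section{Proof for Section \ref{sec:mdp}}

\begin{proof}[Proof of Lemma \ref{lem:stop}]
For $f:\mc S\to\mc X$ and $G\subseteq\mc S$, let $\tau_G$ be the hitting time of $G$ for the chain driven by $f$. Let $\kappa$ be the least positive value of $\P^f_\mu(\tau_G=\infty)$ over the finitely many pairs $(f,G)$. It exists because $G=\emptyset$ gives the value $1$.

Put $b=L-g_k>0$ on each useful $\mc S_k$, and $b=0$ elsewhere. For $\alpha\in(0,1)$, the contraction principle gives a function $J_\alpha:\mc S\to[0,L]$ with
\[
J_\alpha(s)=\max\big\{b(s),\ \alpha\max_xP_{s,x}J_\alpha\big\}.
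\]
Let $f(s)$ attain the inner maximum, and let $G=\{s:J_\alpha(s)=b(s)>0\}$. Outside $G$ we have $J_\alpha(s)=\alpha P_{s,f(s)}J_\alpha$. Iterating gives
\[
J_\alpha(s)=\E^f_s\big[\alpha^{\tau_G}b(S_{\tau_G});\,\tau_G<\infty\big].
\]
The same pair $(f,G)$ occurs along some sequence $\alpha\to1$. The limit $J(s)=\E^f_s[b(S_{\tau_G});\tau_G<\infty]$ satisfies $J\ge b$ and $J(s)\ge P_{s,x}J$ for all $(s,x)$. Hence $v=L-J$ takes values in $[0,L]$ and satisfies \eqref{eq:price}. Furthermore,
\[
\sum_s\mu(s)v(s)=\sum_{k\text{ useful}}g_k\,\P^f_\mu(\tau_G<\infty,\ S_{\tau_G}\in\mc S_k)+L\,\P^f_\mu(\tau_G=\infty).
\]
If the last probability is positive, the right side is at least $\kappa L$. Otherwise $\sigma=(f,G)$ is a route and the right side equals $\sum_kp_\sigma(k)g_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW1} A. Anastasopoulos and J. Wu, ``Variable-length codes for channels with memory and feedback: error-exponent upper bounds,'' arXiv:1701.06678, 2017.

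\bibitem{AW2} A. Anastasopoulos and J. Wu, ``Variable-length codes for channels with memory and feedback: error-exponent lower bounds,'' arXiv:1701.06681, 2017.

\bibitem{Bat} J. Bather, ``Optimal decision procedures for finite Markov chains. Part II: Communicating systems,'' \emph{Adv. Appl. Probab.}, vol. 5, 1973.

\bibitem{BNRT} P. Berlin, B. Nakibo\u{g}lu, B. Rimoldi and E. Telatar, ``A simple converse of Burnashev's reliability function,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.

\bibitem{Bur} M. V. Burnashev, ``Data transmission over a discrete channel with feedback. Random transmission time,'' \emph{Probl. Peredachi Inf.}, vol. 12, no. 4, 1976.

\bibitem{CYT} G. Como, S. Y\"uksel and S. Tatikonda, ``On the error exponent of variable-length block-coding schemes over finite-state Markov channels with feedback,'' arXiv:0707.2014, 2007. Journal version: ``The error exponent of variable-length codes over Markov channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, pp. 2139--2160, 2009.

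\bibitem{dA} L. de Alfaro, \emph{Formal Verification of Probabilistic Systems}, Ph.D. thesis, Stanford University, 1997.

\bibitem{HAP} M. Heidari, A. Anastasopoulos and S. S. Pradhan, ``Upper bounds on the feedback error exponent of channels with states and memory,'' arXiv:2202.09933, 2022.

\bibitem{KWT} M. Kova\v{c}evi\'c, C. Wang and V. Y. F. Tan, ``Fundamental limits of communication over state-dependent channels with feedback,'' arXiv:1712.07756, 2017.

\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{RV} K. W. Ross and R. Varadarajan, ``Multichain Markov decision processes with a sample path constraint: a decomposition approach,'' \emph{Math. Oper. Res.}, vol. 16, 1991.

\bibitem{YI} H. Yamamoto and K. Itoh, ``Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.

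\bibitem{Yav} R. C. Yavas, ``A tight second-order converse bound for variable-length feedback codes,'' arXiv:2609.11368, 2026.

\bibitem{YT} R. C. Yavas and V. Y. F. Tan, ``Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities,'' arXiv:2401.16726, 2024.

\end{thebibliography}

\end{document}
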